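\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\makeatletter
\let\c@subsubsection\c@equation
\makeatother
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Y}{\mathcal Y}

\begin{document}

\title{Zero-cycles and the Bloch-Beilinson filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a smooth quasi-projective complex variety. A cycle on $V$ spreads out to a cycle on a variety over $\Qb$, and the Bloch-Beilinson conjecture, in the form given by Lewis, predicts that the cycle vanishes in $CH^n(V)_{\Q}$ if its spread has trivial absolute Hodge class.

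Our main result is that the case of zero-cycles implies the whole conjecture. We show that it also implies Grothendieck's standard conjectures over $\C$, and the existence of the Bloch-Beilinson filtration in every codimension.

Assuming the standard conjectures, we also prove that the Bloch-Beilinson filtration exists if and only if S.~Saito's filtration on zero-cycles is given by higher incidence equivalence.

Finally, if the motivic $t$-structure exists, then every step of Pelaez's orthogonal filtration on zero-cycles is the corresponding step of the Bloch-Beilinson filtration.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

\subsection{}
Let $X$ be a smooth complex projective variety of dimension $d$, and write $CH^n(X)$ for its Chow group in codimension $n$, with rational coefficients. Griffiths \cite{Gri} proposed to compare two tests for a cycle. The first is transcendental: take its Abel-Jacobi invariant. The second, incidence, is algebraic: apply every correspondence that turns the cycle into a divisor. On zero-cycles both tests cut out the Albanese kernel. Pelaez and Reyes \cite{PR} proved that this kernel is also the second step of the orthogonal filtration $F^\bullet$, which Pelaez \cite{Pel} had constructed from Voevodsky's category of motives; see also \cite{Pel2}.

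Bloch, Beilinson and Murre \cite{Blo,BeH,Mur} predict that the Albanese kernel is the second step of a finite filtration, defined in every codimension, whose graded pieces are governed by cohomology. Each of the two tests leads to candidates. On the transcendental side there are S.~Saito's filtration $S^\bullet$ \cite{SS} and the Hodge-theoretic filtrations of Asakura, Green and Griffiths, Lewis and M.~Saito \cite{Asa,GG,Lew,MS}. Their graded pieces are governed by cohomology, but they are not known to reach zero. On the algebraic side there are the orthogonal filtration and Voisin's naive filtration \cite{VoF}. These reach zero by construction, but it is their graded pieces that are not under control.

The theorem of Pelaez and Reyes raises two questions. Do the two kinds of filtration agree on zero-cycles at every step? And how much of the conjecture would such an agreement give, since it concerns zero-cycles only? We show that zero-cycles already carry the whole conjecture.

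A cycle on a smooth complex variety $V$, not necessarily proper, spreads out to a cycle on a smooth variety over $\Qb$. The cohomology class and the Abel-Jacobi invariant of the spread together define a cycle map $\cl$, see \eqref{ss.abs}. The Bloch-Beilinson conjecture, in the form given by Lewis \cite{Lew}, says that $\cl$ is injective. Our first main result \eqref{main.thm1} is the following implication, which has no other hypothesis.

\medskip
\noindent\emph{If $\cl$ is injective on the zero-cycles of every smooth complex variety, then $\cl$ is injective in every codimension, the standard conjectures hold over $\C$, and the Bloch-Beilinson filtration exists.}
\medskip

\noindent In particular, the same hypothesis implies that the Abel-Jacobi map is injective in every codimension for smooth projective varieties over $\Qb$.

Our second main result \eqref{main.thm2} involves only projective varieties, and assumes the standard conjectures. Let $I^mCH^d(X)$ consist of the zero-cycles killed by all correspondences with values in codimension less than $m$, so that $I^2$ is Griffiths' incidence equivalence. We prove that the Bloch-Beilinson filtration exists in every codimension if and only if $S^m=I^m$ on zero-cycles for all $m$. Hence an identification of the orthogonal filtration with any of the transcendental candidates, on zero-cycles alone, would prove the existence of the filtration for all cycles.

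Our third main result \eqref{main.thm3} shows that this identification is to be expected. If the motivic $t$-structure exists, then $F^m=I^m=S^m$ on zero-cycles for all $m$.

The reduction is an induction on the codimension $n$. A cycle $z\in CH^n(X)$ restricts to a zero-cycle on each complete intersection of dimension $n$ in $X$. If these zero-cycles vanish, then on the universal complete intersection $z$ is supported over a divisor of the parameter space, where it is given by a cycle of codimension $n-1$. Nori's connectivity theorem \cite{Nor} and the inductive hypothesis allow us to extend that cycle to $X$, and this forces $z=0$. The injectivity of such restriction maps is part of Nori's conjecture \cite[7.2.5]{Nor}, a well-known prediction of the Bloch-Beilinson formalism. The point here is that in codimension $n$ it needs the formalism only in codimension less than $n$.

To obtain the standard conjectures, we write the existence of an inverse to the Lefschetz operator as a divisibility statement for a cycle on $X\times X$. We verify the divisibility for its absolute Hodge class, and then test it on zero-cycles of open varieties.

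The classical passage from zero-cycles to cycles of higher dimension is the decomposition of the diagonal \cite{BS}, \cite[\S3]{JaF}, which applies when the group of zero-cycles is small. No such condition appears here. The idea that injectivity of a cycle map on open varieties produces algebraic cycles on the boundary goes back to Jannsen \cite{JaM}. We do not prove the Bloch-Beilinson conjecture, even for zero-cycles; our three main results are implications between open conjectures.

Section \ref{sec.prel} collects the known results that we use. Section \ref{sec.main} contains the main theorems and deduces them from the last two sections. The restriction theorem for complete intersections is proved in section \ref{sec.first}. Section \ref{sec.further} treats the standard conjectures and the motivic $t$-structure.

\section{Preliminaries}\label{sec.prel}

Nothing in this section is new. We include a proof where we need a known result in a particular form.

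\subsection{Definitions and notation}
Varieties are quasi-projective, equidimensional, and defined over $\C$ unless another field is named. We fix $\Qb\subset\C$. All Chow groups and motives have rational coefficients. We write $H^i(V)$ for Betti cohomology with rational coefficients, omitting Tate twists, and $[z]$ for the cohomology class of a cycle $z$. The categories of smooth and of smooth projective varieties are denoted $Sm$ and $SmProj$. Correspondences are Chow correspondences, of any degree, between objects of $SmProj$.

\subsubsection{}\label{spread}
Let $\mathcal V\to T$ be a smooth morphism in $Sm$, with $T$ connected. If a class in $CH^n(\mathcal V)$ vanishes on all closed fibres, then it vanishes over a dense open subset of $T$ \cite{BS}. Indeed, the data descend to a countable algebraically closed field $k_0\subset \C$. A very general closed fibre is obtained from the generic fibre over $k_0(T)$ by a field extension, and field extensions are injective on rational Chow groups \cite[Lem. 1A.3]{Blo}.

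\subsection{The standard conjectures}\label{ss.std}
Let $X\in SmProj$ have dimension $d$, and let $L$ be an ample class. The conjecture $B(X)$ holds if and only if, for $1\leq r\leq d$, the inverse of $L^r:H^{d-r}(X)\to H^{d+r}(X)$ is induced by a correspondence. It implies that the K\"unneth projectors of $X$ are algebraic, and it is stable under products. Over $\C$ it implies that homological and numerical equivalence agree on $X$ \cite[\S\S2--3]{Kle}. So the standard conjectures over $\C$ amount to $B(X)$ for all $X$.

\subsubsection{}\label{semisimple}
By Jannsen's theorem \cite{JaS}, the homological motives generated by the varieties that satisfy $B$ form a semisimple abelian category. Hence, if $\phi$ is a morphism between sums of Tate twists of Chow motives of such varieties, there is a morphism $\sigma$ in the opposite direction with $\phi\sigma\phi=\phi$ on cohomology.

\subsection{Admissible filtrations}

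\begin{defi}\label{def.adm}
A decreasing filtration $G^\bullet$ on the groups $CH^n(X)$, for all $X\in SmProj$ and all $n$, is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(a)] $G^0CH^n(X)=CH^n(X)$.
\item[(b)] Correspondences preserve each $G^m$.
\item[(c)] If a correspondence $\Gamma$ maps $CH^{n'}(Y)$ to $CH^n(X)$ and induces the zero map $H^{2n'-m}(Y)\to H^{2n-m}(X)$, then $\Gamma(G^mCH^{n'}(Y))\subseteq G^{m+1}CH^n(X)$.
\end{enumerate}
It is a \emph{Bloch-Beilinson filtration} if, in addition, $G^1$ is homological equivalence, $G^a\cdot G^b\subseteq G^{a+b}$, and $G^{n+1}CH^n(X)=0$.
\end{defi}

We put $G^\infty=\bigcap_m G^m$. Condition (c), applied to the identity, gives
\begin{equation}\label{eq.stable}
G^\infty CH^n(X)=G^{2n+1}CH^n(X).
\end{equation}
We say that $G^\bullet$ is \emph{separated on zero-cycles} if $G^\infty CH^{\dim X}(X)=0$ for every $X\in SmProj$.

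\subsubsection{}\label{saito}
There is a smallest admissible filtration $S^\bullet$. Take $S^0=CH$, and let $S^{m+1}CH^n(X)$ be the sum of the groups $\Gamma(S^mCH^{n'}(Y))$ over all $\Gamma$ as in \ref{def.adm}(c). This is a standard variant of the filtration of S.~Saito \cite{SS}. Its first step is homological equivalence, as one sees by regarding a cycle as a correspondence from a point.

The next lemma is essentially in \cite[\S5]{JaF} and \cite{SS}.

\begin{lem}\label{lem.murre}
Assume the standard conjectures, and let $G^\bullet$ be an admissible filtration with $G^\infty=0$. Then Murre's conjectures hold, $G^\bullet=S^\bullet$, and this is a Bloch-Beilinson filtration.
\end{lem}
\begin{proof}
Let $X\in SmProj$ have dimension $d$. Composition with a homologically trivial element of $CH^d(X\times X)$ is induced by a homologically trivial correspondence from $X\times X$ to itself, so it raises the filtration. By \eqref{eq.stable} these elements form a nilpotent ideal. Thus the K\"unneth projectors lift to orthogonal idempotents $\pi^i$ whose sum is the diagonal.

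For any such lifts, \ref{def.adm}(c) shows that $\pi^i$ acts on $\Gr^m_GCH^n(X)$ as the identity if $i=2n-m$, and as zero otherwise. Since the filtration is finite,
\begin{equation}\label{eq.ck}
G^mCH^n(X)=\bigoplus_{i\leq 2n-m}\pi^iCH^n(X).
\end{equation}
The same holds for $S^\bullet\subseteq G^\bullet$, so the two filtrations agree. Applying \eqref{eq.ck} to the product projectors on $X\times X$, and restricting to the diagonal, we obtain multiplicativity.

It remains to show that $\Gr_G^{2n-i}CH^n(X)=0$ for $0\leq i<n\leq d$. Let $\iota:Z\to X$ be a smooth linear section of dimension $i$. By weak Lefschetz and \eqref{semisimple} there is a correspondence $\sigma$ such that $\sigma\iota^*$ is the identity on $H^i(X)$. It is then the identity on $\Gr^{2n-i}_GCH^n(X)$, and it factors through $CH^n(Z)=0$.
\end{proof}

\subsection{The absolute Hodge class of a cycle}\label{ss.abs}
Let $\mathcal D$ be the bounded derived category of graded-polarizable mixed $\Q$-Hodge structures. The groups $\Ext^i$ between such structures vanish for $i\geq2$. A smooth variety $\mathcal V$ over $\Qb$ has a complex $R\Gamma(\mathcal V)\in\mathcal D$ that computes the cohomology of $\mathcal V_{\C}$, and a cycle map
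\begin{equation}\label{eq.clQ}
\cl:CH^n(\mathcal V)\longrightarrow H^{2n}_{\mathcal H}(\mathcal V,n)=\Hom_{\mathcal D}(\Q,R\Gamma(\mathcal V)(n)[2n]),
\end{equation}
compatible with pull-backs, proper push-forwards and products \cite{BeA,Hub}. If $\mathcal V$ is projective, the kernel of $\cl$ consists of the homologically trivial cycles whose rational Abel-Jacobi invariant vanishes.

\subsubsection{}\label{cl.complex}
A smooth complex variety $V$ is the limit of its spreads. These are the smooth morphisms $\mathcal V\to T$ of smooth $\Qb$-varieties, with an embedding $\Qb(T)\subset\C$ and an identification of $V$ with the resulting fibre. The group $CH^n(V)$ is the colimit of the groups $CH^n(\mathcal V)$, so we obtain
\begin{equation}\label{eq.clC}
\cl:CH^n(V)\longrightarrow \mathbf H^n(V):=\varinjlim H^{2n}_{\mathcal H}(\mathcal V,n),
\end{equation}
again compatible with pull-backs and products. Both \eqref{eq.clQ} and \eqref{eq.clC} are conjectured to be injective \cite{Lew}. This would follow from the Hodge conjecture together with the injectivity of \eqref{eq.clQ} for projective $\mathcal V$, which is the conjecture of Bloch and Beilinson; see \cite{KL}.

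\subsubsection{}\label{leray}
Let $X\in SmProj$, with a smooth projective spread $f:\mathcal X\to T$. The Leray spectral sequence for mixed Hodge modules gives a finite filtration on $H^{2n}_{\mathcal H}(\mathcal X,n)$ with graded pieces
\[
\Ext^m(\Q_T,R^{2n-m}f_*\Q(n)),\qquad 0\leq m\leq 2n.
\]
Passing to the limit and pulling back by $\cl$, one obtains a filtration $A^\bullet$ on $CH^n(X)$ with $A^\infty=\ker(\cl)$ \cite{Asa,Lew,MS}. It is admissible, because correspondences spread out, and a morphism of local systems on a connected base is zero if it is zero at one point.

\subsection{Nori's connectivity theorem}\label{ss.nori}
Let $X\in SmProj$ be connected of dimension $d$. Let $H$ be the $a$-th multiple of a very ample divisor, with $a\geq2$, and put $R=H^0(X,\mathcal O(H))$. For $0\leq r\leq d$, put $B_r=\PP(R)^r$ and
\[
\Y=\{(x,f_1,\dots,f_r)\in X\times B_r : f_1(x)=\dots=f_r(x)=0\}.
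\]
This is a fibre product of projective bundles over $X$. Thus $CH^*(\Y)$ is generated over $CH^*(X)$ by the hyperplane classes $h_1,\dots,h_r$ of $B_r$. We write $Y_b$ for the fibre over $b\in B_r$, and $\Y_T$ for the base change by $T\to B_r$. Put $e=d-r$, and let $\Delta\subset B_r$ be the set of critical values of $\Y\to B_r$.

\begin{thm}[{Nori \cite[Thm. 4]{Nor}; see also \cite[Ch. 8]{VoB}}]\label{thm.nori}
For $a$ sufficiently large, the following holds for every $r<d$ and every smooth morphism $T\to B_r\setminus\Delta$. The restriction map
\[
H^k(X\times T)\longrightarrow H^k(\Y_T)
\]
is bijective for $k<2e$ and injective for $k=2e$.
\end{thm}

We always choose $a$ as in this theorem. For $r=0$ we have $\Y=X$ and the statement is trivial.

\subsection{The orthogonal filtration}\label{ss.orth}
Let $DM$ be Voevodsky's triangulated category of motives over $\C$, and $DM_{gm}$ its subcategory of compact objects. Let $DM^{\mathrm{eff}}(j)$ be the localizing subcategory generated by the objects $M(V)(j)$, $V\in Sm$, and let $DM^\perp(j)$ be its right orthogonal. We identify $CH^n(X)$ with $\Hom(M(X)(-n)[-2n],\Q)$.

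The group $F^mCH^n(X)$ consists of the maps that factor through an object of $DM^\perp(1-m)$. This is equivalent to the definition in \cite[5.2.1]{Pel}, by the universal property of the birational cover $bc_{\leq -m}\Q\to\Q$. Correspondences preserve $F^m$, and $F^mCH^n(X)=0$ for $m>n$ \cite[6.1.4]{Pel}.

\subsubsection{}\label{tstructure}
A \emph{motivic $t$-structure} is a non-degenerate $t$-structure on $DM_{gm}$ for which the tensor product and the Betti realization are $t$-exact. Its existence is conjectural. We use homological indexing, and write $H_i(X)$ for the homology objects of $M(X)$. If such a $t$-structure exists, then the Betti realization is faithful on its heart, the standard conjectures hold, and $M(X)\cong\bigoplus_i H_i(X)[i]$ for $X\in SmProj$ \cite{BeS}.

\section{The higher steps of the orthogonal filtration}\label{sec.main}

\subsection{Higher incidence equivalence}

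\begin{defi}\label{def.inc}
Let $X\in SmProj$. We write $I^mCH^n(X)$ for the group of cycles $\alpha$ such that $\Gamma(\alpha)=0$ for every $Y\in SmProj$, every $j<m$, and every correspondence $\Gamma$ that maps $CH^n(X)$ to $CH^j(Y)$.
\end{defi}

Taking for $\Gamma$ the identity, we see that $I^{n+1}CH^n(X)=0$. On zero-cycles, $I^2$ is incidence equivalence. The second inclusion in the next lemma is a standard argument; compare \cite{VoF}.

\begin{lem}\label{lem.inc}
Assume the standard conjectures, and let $X\in SmProj$ have dimension $d$. Then
\[
F^mCH^d(X)\subseteq I^mCH^d(X)\subseteq S^mCH^d(X)\qquad\text{for all } m\geq0.
\]
\end{lem}
\begin{proof}
The first inclusion follows from the two properties of $F^\bullet$ recalled in \eqref{ss.orth}. For the second we may assume that $m\leq d$. Let $\alpha\in I^m\cap S^i$ with $i<m$, and let $\iota:Z\to X$ be a smooth linear section of dimension $i$. The map $\iota_*:H^i(Z)\to H^{2d-i}(X)$ is onto. By \eqref{semisimple} there is a correspondence $\sigma$ such that $\iota_*\sigma$ is the identity on $H^{2d-i}(X)$. The cycle $\sigma(\alpha)$ lies in $CH^i(Z)$, so it is zero. Hence $\alpha=(1-\iota_*\sigma)(\alpha)\in S^{i+1}$, and we conclude by induction on $i$.
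\end{proof}

\subsection{Main results}

\begin{thm}\label{main.thm1}
The following statements are equivalent.
\begin{enumerate}
\item For every $V\in Sm$, the cycle map \eqref{eq.clC} is injective on zero-cycles.
\item For every $V\in Sm$, the cycle map \eqref{eq.clC} is injective in every codimension.
\item For every smooth variety over $\Qb$, the cycle map \eqref{eq.clQ} is injective in every codimension.
\end{enumerate}
If they hold, then the standard conjectures and Murre's conjectures hold for all smooth complex projective varieties. Moreover, $A^\bullet=S^\bullet$ is then a Bloch-Beilinson filtration, and on zero-cycles it coincides with $I^\bullet$.
\end{thm}
\begin{proof}
Passing to the limit gives $(3)\Rightarrow(2)$. The injectivity of $CH^n(\mathcal V)\to CH^n(\mathcal V_{\C})$ gives $(2)\Rightarrow(3)$, and $(2)\Rightarrow(1)$ is trivial.

Assume (1). The standard conjectures hold by \eqref{prop.std}. The admissible filtration $A^\bullet$ of \eqref{leray} is separated on zero-cycles, so \eqref{main.thm2} gives $S^\infty=0$ and all the final assertions.

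It remains to prove (2). Let $z\in CH^n(V)$ satisfy $\cl(z)=0$. We may assume that $V$ is connected of dimension $d$, and that $1\leq n\leq d$. Let $X$ be a smooth projective compactification of $V$, and use \eqref{ss.nori} with $r=d-n$. For $b\notin\Delta$, the restriction of $z$ to $Y_b\cap V$ is a zero-cycle in the kernel of $\cl$, so it vanishes. Then $z=0$ by \eqref{prop.open}.
\end{proof}

\begin{thm}\label{main.thm2}
Assume the standard conjectures. The following statements are equivalent.
\begin{enumerate}
\item There is a Bloch-Beilinson filtration on the Chow groups of all smooth complex projective varieties.
\item $S^mCH^d(X)=I^mCH^d(X)$ for every $m$ and every $X\in SmProj$, where $d=\dim X$.
\item Some admissible filtration $G^\bullet$ is separated on zero-cycles.
\end{enumerate}
If they hold, then Murre's conjectures hold, and every $G^\bullet$ as in (3) equals $S^\bullet$ and is a Bloch-Beilinson filtration. In particular, they hold if the orthogonal filtration agrees on zero-cycles with an admissible filtration.
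\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$: A Bloch-Beilinson filtration contains $S^\bullet$, so $S^mCH^j=0$ for $j<m$. Therefore $S^m\subseteq I^m$. The other inclusion is \eqref{lem.inc}.

$(2)\Rightarrow(3)$: Take $G^\bullet=S^\bullet$ and $m=d+1$.

$(3)\Rightarrow(1)$: We prove by induction on $n$ that $G^\infty CH^n(X)=0$ for all $X\in SmProj$. We may assume that $X$ is connected of dimension $d\geq n$. Let $z\in G^\infty CH^n(X)$. Its restriction to any smooth complete intersection $Y\subseteq X$ of dimension $n$ lies in $G^\infty CH^n(Y)$, which is zero by (3). By induction, $S^\infty CH^q\subseteq G^\infty CH^q=0$ for $q<n$. Hence $z=0$ by \eqref{prop.res}. Thus $G^\infty=0$, and \eqref{lem.murre} gives (1) and the assertions about Murre's conjectures and $G^\bullet$.

The last sentence holds because $F^{d+1}CH^d(X)=0$.
\end{proof}

\begin{rmk}
The induction shows more precisely that separatedness for zero-cycles on varieties of dimension at most $n$ implies separatedness in codimension at most $n$ on varieties of any dimension. With $G^\bullet=A^\bullet$, Theorem \ref{main.thm2} also shows that, once the standard conjectures are granted, the injectivity of $\cl$ for all cycles on projective varieties needs only zero-cycles on projective varieties.
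\end{rmk}

\begin{thm}\label{main.thm3}
Assume that $DM_{gm}$ has a motivic $t$-structure. Then $S^\bullet$ is a Bloch-Beilinson filtration, and for every $X\in SmProj$ of dimension $d$ and every $m\geq0$,
\[
F^mCH^d(X)=I^mCH^d(X)=S^mCH^d(X).
\]
\end{thm}
\begin{proof}
The standard conjectures hold by \eqref{tstructure}. The equalities follow from \eqref{lem.inc} and \eqref{prop.t}. The first assertion, which is known, then follows from \eqref{main.thm2}.
\end{proof}

\section{First reductions}\label{sec.first}

Throughout this section we assume the standard conjectures.

\subsection{Extending cycles}

\begin{lem}\label{lem.lift}
Let $q\geq0$, and assume that $S^\infty CH^q(Z)=0$ for every $Z\in SmProj$. Let $f:V\to V'$ be a morphism in $Sm$ such that $f^*:H^k(V')\to H^k(V)$ is onto for $k<2q$. If $w\in CH^q(V)$ and $[w]\in f^*H^{2q}(V')$, then $w\in f^*CH^q(V')$.
\end{lem}
\begin{proof}
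Extend $f$ to a morphism $\bar f:\bar V\to\bar V'$ of smooth projective compactifications, such that $\bar V\setminus V$ is a normal crossing divisor with smooth components $E_i$. Extend $w$ to $\bar w\in CH^q(\bar V)$. Pull-back and the Gysin maps define a morphism of cohomological Chow motives
\[
\phi:h(\bar V')\oplus\bigoplus_i h(E_i)(-1)\longrightarrow h(\bar V).
\]
The map $H^k(\bar V)\to H^k(V)$ has image $W_kH^k(V)$, and its kernel is the sum of the images of the Gysin maps. Likewise $H^k(\bar V')$ maps onto $W_kH^k(V')$, and $f^*$ is strict for the weight filtration \cite{Del}. Hence $\phi$ is onto on $H^k$ for $k<2q$, and $[\bar w]$ lies in its image.

Choose $\sigma$ as in \eqref{semisimple}, and put $u=1-\phi\sigma$. On cohomology $u$ kills the image of $\phi$. So $u(\bar w)\in S^1$, and $u$ is zero on $H^{2q-m}(\bar V)$ for every $m\geq1$. By \ref{def.adm}(c) and \eqref{eq.stable},
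\[
u^{2q+1}(\bar w)\in S^{2q+1}CH^q(\bar V)=0.
\]
Therefore $\bar w=\phi\sigma(1+u+\dots+u^{2q})(\bar w)$. On restriction to $V$ the terms coming from the $E_i$ vanish, and the result follows.
\end{proof}

\subsection{Cycles supported over a divisor}\label{ss.div}
Keep the notation of \eqref{ss.nori}, with $r\geq1$ and $1\leq n\leq e$, and write $B=B_r$.

The critical locus $\mathcal C$ of $\Y\to B$ consists of the points $(x,f)$ at which $df_1(x),\dots,df_r(x)$ are linearly dependent. Since $H$ is very ample, $\mathcal C$ has codimension $d-r+1=e+1$ in $\Y$, so $\dim\mathcal C=\dim B-1$. Put $\Y^\circ=\Y\setminus\mathcal C$, which is smooth over $B$.

We treat the discriminant $\Delta$ directly, and all other divisors by Nori's theorem.

\begin{lem}\label{lem.disc}
The variety $\Delta$ is irreducible. Let $D$ be a smooth dense open subset of $\Delta$, and $w\in CH^q(\Y^\circ_D)$. After shrinking $D$, the cycle $w$ is the restriction of a cycle in $CH^q(X\times D)$.
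\end{lem}
\begin{proof}
Consider
\[
Q=\Big\{(x,\lambda,f)\in X\times\PP^{r-1}\times R^r:\ f_1(x)=\dots=f_r(x)=0,\ \sum\lambda_i\,df_i(x)=0\Big\}.
\]
This is a vector bundle over $X\times\PP^{r-1}$. Its open subset where all $f_i\neq0$ maps onto $\Delta$, so $\Delta$ is irreducible. Next consider
\[
Q'=\{(y,x,\lambda,f)\in X\times Q:\ y\neq x,\ f_1(y)=\dots=f_r(y)=0\}.
\]
Since $a\geq2$, for $y\neq x$ there is a section in $R$ that vanishes to order two at $x$ and does not vanish at $y$. Hence $Q'$ is a vector bundle over an open subset of $X\times X\times\PP^{r-1}$. By homotopy invariance and localization, $CH^q(X\times Q)\to CH^q(Q')$ is onto.

Let $T\subseteq Q$ be the preimage of $D$. The point $x$ is critical in the fibre over $(x,\lambda,f)$, so $\Y^\circ_T$ is an open subset of $Q'$. Thus the pull-back of $w$ to $\Y^\circ_T$ comes from $X\times T$. After shrinking $D$, choose a subvariety $T'\subseteq T$ that is finite \'etale and surjective over $D$. Restrict to $T'$, push forward to $D$, and divide by the degree.
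\end{proof}

\begin{lem}\label{lem.div}
Assume that $S^\infty CH^{n-1}(Z)=0$ for every $Z\in SmProj$. Let $U\subseteq B\setminus\Delta$ be open, and let $\iota:D\to U$ be the inclusion of a smooth closed divisor. Let $z\in CH^n(X)$ and $w\in CH^{n-1}(\Y_D)$ satisfy $z|_{\Y_U}=\iota_*w$. Then $w$ is the restriction of a cycle in $CH^{n-1}(X\times D)$.
\end{lem}
\begin{proof}
Put $U'=U\setminus D$. Restriction gives a morphism of Gysin sequences
\[
\begin{array}{ccccccc}
H^{k+1}(X\times U')&\to&H^k(X\times D)&\xrightarrow{\iota_*}&H^{k+2}(X\times U)&\to&H^{k+2}(X\times U')\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
H^{k+1}(\Y_{U'})&\to&H^k(\Y_D)&\xrightarrow{\iota_*}&H^{k+2}(\Y_U)&\to&H^{k+2}(\Y_{U'}).
\end{array}
\]
Let $k\leq 2n-2$, so that $k+2\leq 2e$. By \eqref{thm.nori} for $T=U'$, the first vertical arrow is onto and the fourth is injective. A diagram chase shows that $y\in H^k(\Y_D)$ comes from $X\times D$ whenever $\iota_*y$ comes from $X\times U$.

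For $k<2n-2$ this condition holds for every $y$, by \eqref{thm.nori} for $T=U$. For $k=2n-2$ it holds for $y=[w]$, since $\iota_*[w]$ is the restriction of $[z]$. Now apply \eqref{lem.lift} to $\Y_D\to X\times D$, with $q=n-1$.
\end{proof}

\subsection{Restriction to complete intersections}

\begin{prop}\label{prop.res}
Assume that $S^\infty CH^q(Z)=0$ for every $q<n$ and every $Z\in SmProj$. In the situation of \eqref{ss.nori}, let $0\leq r\leq d-n$ and $z\in CH^n(X)$. If $z|_{Y_b}=0$ for all $b$ in a dense open subset of $B_r\setminus\Delta$, then $z=0$.
\end{prop}
\begin{proof}
We use induction on $n$ and, for fixed $n$, induction on $r$. The cases $n=0$ and $r=0$ are trivial, so we are in the situation of \eqref{ss.div}.

\smallskip
\emph{Step 1.} By \eqref{spread}, the restriction of $z$ to $\Y^\circ$ vanishes over the complement of finitely many distinct prime divisors $\bar D_j\subset B$. Choose a closed subset $Z_0\subset B$ of codimension at least two, and put $B^\circ=B\setminus Z_0$ and $D_j=\bar D_j\cap B^\circ$. We take $Z_0$ so that the $D_j$ are smooth and pairwise disjoint, and so that $D_j\cap\Delta=\emptyset$ unless $\bar D_j=\Delta$. By localization,
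\[
z|_{\Y^\circ_{B^\circ}}=\sum_j\iota_{j*}w_j,\qquad w_j\in CH^{n-1}(\Y^\circ_{D_j}).
\]

After enlarging $Z_0$, each $w_j$ is the restriction of a cycle $\tilde w_j\in CH^{n-1}(X\times D_j)$. If $\bar D_j=\Delta$, this is \eqref{lem.disc}. Otherwise it is \eqref{lem.div}, where $U$ is the complement in $B^\circ$ of $\Delta$ and of the $D_i$ with $i\neq j$.

Extend $\sum_j\iota_{j*}\tilde w_j$ to a cycle $\gamma\in CH^n(X\times B)$. Since $\Y^\circ$ is smooth over $B$, it is transversal to each $X\times D_j$, and therefore
\begin{equation}\label{eq.zgamma}
z|_{\Y^\circ_{B^\circ}}=\gamma|_{\Y^\circ_{B^\circ}}.
\end{equation}
Write $\gamma$ as a polynomial in $h_1,\dots,h_r$ with coefficients in $CH^*(X)$. Its constant term is its restriction to $X\times\{b\}$ for a general point $b$, which is zero. Let $c\in CH^{n-1}(X)$ be the coefficient of $h_r$.

\smallskip
\emph{Step 2.} Let $(f_1,\dots,f_{r+1})$ be a general point of $B_{r+1}$, and consider the line
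\[
\ell=\{(f_1,\dots,f_{r-1},sf_r+tf_{r+1})\}\subset B.
\]
Let $Y'\subseteq X$ be cut out by $f_1,\dots,f_{r-1}$, and let $\Sigma\subset Y'$ be cut out by $f_r$ and $f_{r+1}$. These are smooth, of dimensions $e+1$ and $e-1$. The projection $\rho:\Y_\ell\to Y'$ is the blow-up of $\Sigma$. If $E$ is its exceptional divisor, then $h_r$ restricts to $\rho^*H-E$.

The lines $\ell$ are the translates of one line under a group that acts transitively on $B$. So a general $\ell$ misses $Z_0$, and $\Y_\ell\cap\mathcal C$ is finite because $\dim\mathcal C=\dim B-1$. A finite set has codimension $e+1>n$ in $\Y_\ell$, so removing it does not change $CH^n$. Restricting \eqref{eq.zgamma}, we obtain
\[
\rho^*(z|_{Y'})=(\rho^*H-E)\cdot\rho^*(c|_{Y'})\quad\text{in } CH^n(\Y_\ell).
\]
By the blow-up formula $CH^n(\Y_\ell)\cong CH^n(Y')\oplus CH^{n-1}(\Sigma)$, this says that
\[
z|_{Y'}=(H\cdot c)|_{Y'}\qquad\text{and}\qquad c|_\Sigma=0.
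\]

The cycle $c$ does not depend on $\ell$. The second equation shows that it vanishes on the general member of the family over $B_{r+1}$. Since $r+1\leq d-(n-1)$, the induction on $n$ gives $c=0$. The first equation then shows that $z$ vanishes on the general member of the family over $B_{r-1}$. The induction on $r$ gives $z=0$.
\end{proof}

\begin{prop}\label{prop.open}
Keep the assumption on $S^\infty$ in \eqref{prop.res}, and let $0\leq r\leq d-n$. Let $V\subseteq X$ be a dense open subset and $z\in CH^n(V)$. If $z|_{Y_b\cap V}=0$ for all $b\in B_r\setminus\Delta$, then $z=0$.
\end{prop}
\begin{proof}
Let $\iota:\partial\to X$ be the inclusion of the complement of $V$, and extend $z$ to $\bar z\in CH^n(X)$. By \eqref{spread} and localization, there is a dense open subset $T\subseteq B_r\setminus\Delta$ such that $\bar z|_{\Y_T}$ is supported on the preimage of $\partial$. Shrink $T$ so that the classes $h_i$ vanish on it.

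The preimage of $\partial$ in $\Y$ is a fibre product of projective bundles over $\partial$. So every cycle on its part over $T$ is pulled back from $\partial$. Hence there is a cycle $\beta$ on $\partial$ such that $\bar z-\iota_*\beta$ vanishes on $\Y_T$. By \eqref{prop.res} we have $\bar z=\iota_*\beta$, and thus $z=0$.
\end{proof}

\section{Further reductions}\label{sec.further}

\subsection{Zero-cycles and the standard conjectures}
In this subsection we no longer assume the standard conjectures.

\begin{lem}\label{lem.divis}
Assume statement (1) of \eqref{main.thm1}. Let $X\in SmProj$ be connected, let $L_1,\dots,L_s$ be non-trivial globally generated line bundles on $X$, with $s\geq1$, and put $\lambda=\prod c_1(L_i)$. Let $s\leq n\leq\dim X$, and let $\gamma\in CH^n(X)$ satisfy
\[
\cl(\gamma)\in\cl(\lambda)\cdot\mathbf H^{n-s}(X).
\]
Then there is a cycle $\beta\in CH^{n-s}(X)$ with $[\gamma]=[\lambda\cdot\beta]$ in $H^{2n}(X)$.
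\end{lem}
\begin{proof}
Use \eqref{ss.nori} with $e=n$, and write $B=B_r$. Put $P=\prod_i\PP(H^0(X,L_i))$, with hyperplane classes $h'_1,\dots,h'_s$. Let $\iota:\mathcal W\to\Y\times P$ be the inclusion of the common zero locus of the $s$ universal sections. It is a fibre product of projective bundles over $\Y$, and its class is $\prod(c_1(L_i)+h_i')$.

Let $b\in B\setminus\Delta$ and $p\in P$, and let $V$ be the fibre of $(\Y\times P)\setminus\mathcal W$ over $(b,p)$. It is an open subset of $Y_b$. The bundle $\bigoplus L_i$ has a nowhere vanishing section on $V$, so $\lambda|_V=0$. Thus $\gamma|_V$ is a zero-cycle in the kernel of $\cl$, and it vanishes by our assumption.

By \eqref{spread} and localization, there are a dense open subset $T\subseteq(B\setminus\Delta)\times P$ and a cycle $w\in CH^{n-s}(\mathcal W_T)$ with $\gamma|_{\Y_T}=\iota_*w$. Shrink $T$ so that all the classes $h_i$ and $h_i'$ vanish on it. By the projective bundle formula, $w$ is then the pull-back of a cycle $\beta\in CH^{n-s}(X)$. The projection formula gives
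\[
\gamma|_{\Y_T}=(\lambda\cdot\beta)|_{\Y_T}.
\]
The morphism $T\to B\setminus\Delta$ is smooth, so $H^{2n}(X)\to H^{2n}(\Y_T)$ is injective by \eqref{thm.nori}. Hence $[\gamma]=[\lambda\cdot\beta]$.
\end{proof}

The next lemma is in the spirit of Deligne's decompositions \cite{DeD}.

\begin{lem}\label{lem.regular}
Let $X$ be a smooth projective variety of dimension $d$ over $\Qb$, let $L$ be an ample class, and let $1\leq r\leq d$. Put $K=R\Gamma(X)$ and $K'=K(r)[2r]$, and let $f:K\to K'$ be the product with $\cl(L)^r$. There is a morphism $\Theta:K'\to K$ in $\mathcal D$ with $f\Theta f=f$.
\end{lem}
\begin{proof}
Since $\Ext^i=0$ for $i\geq2$, each of $K$ and $K'$ is the sum of its shifted cohomology objects. These are polarizable pure Hodge structures, so they are semisimple. We may therefore write $K=J\oplus N$ and $K'=J'\oplus C$, where the cohomology of $N$ is the kernel of $H^*(f)$ and the cohomology of $J'$ is its image.

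The component $f_0:J\to J'$ of $f$ is an isomorphism, because it is one on cohomology. By row and column operations, $f$ is equal to $f_0\oplus g$ up to automorphisms of $K$ and $K'$, for some $g:N\to C$.

By hard Lefschetz, $H^i(f)$ is injective for $i\leq d-r$ and surjective for $i\geq d-r$. Thus $N$ lies in degrees at least $d-r+1$, and $C$ lies in degrees at most $d-r-1$. It follows that $\Hom_{\mathcal D}(N,C)$ is a sum of groups $\Ext^i$ with $i\geq2$. So $g=0$, and $f_0^{-1}\oplus0$ yields $\Theta$.
\end{proof}

\begin{prop}\label{prop.std}
Statement (1) of \eqref{main.thm1} implies the standard conjectures over $\C$.
\end{prop}
\begin{proof}
First let $X$ be a connected smooth projective variety of dimension $d\geq1$ over $\Qb$. Let $L$ be very ample, let $L_1,L_2$ be its two pull-backs to $X\times X$, and let $\delta$ be the class of the diagonal. Fix $1\leq r\leq d$.

By the K\"unneth formula and Poincar\'e duality, the morphism $\Theta$ of \eqref{lem.regular} is an element of $H_{\mathcal H}^{2d-2r}(X\times X,d-r)$. The identity $f\Theta f=f$ reads
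\[
\cl(L_1^r\cdot\delta)=\cl(L_1^rL_2^r)\cdot\Theta.
\]
Apply \eqref{lem.divis} to $X_{\C}\times X_{\C}$, with $\lambda=L_1^rL_2^r$ and $\gamma=L_1^r\cdot\delta$. We obtain a correspondence $\beta\in CH^{d-r}(X_{\C}\times X_{\C})$ with $L^r\beta L^r=L^r$ on cohomology. Since $L^r:H^{d-r}\to H^{d+r}$ is bijective, $\beta$ induces its inverse. Hence $B$ holds for every smooth projective variety that is defined over $\Qb$.

We pass to the general case by Andr\'e's deformation argument \cite{And}. Let $X\in SmProj$ be connected, with an ample class $L$. Spread the pair out to a polarized smooth projective family $\mathcal X\to T$ over $\Qb$, with $T$ smooth and connected. Let $W$ be a smooth projective compactification of $\mathcal X\times_T\mathcal X$ over $\Qb$. The inverses of $L^r$ on the fibres are classes
\[
\theta_t\in H^{d-r}(X_t)\otimes H^{d-r}(X_t)\subseteq H^{2d-2r}(X_t\times X_t),\qquad t\in T(\C),
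\]
and they form a flat section.

Choose $t_0\in T(\Qb)$. The class $\theta_{t_0}$ is algebraic by the first part of the proof. By the global invariant cycle theorem \cite[II, 4.1.1]{Del}, it lies in the image of $H^{2d-2r}(W_{\C})$. Both $W_{\C}$ and $X_{t_0}\times X_{t_0}$ satisfy $B$, so by \eqref{semisimple} it is the restriction of an algebraic class on $W_{\C}$. By flatness, this algebraic class restricts to $\theta_t$ for every $t\in T(\C)$. Since $X$ is one of the fibres, $B(X)$ holds.
\end{proof}

\subsection{The motivic $t$-structure}\label{ss.t}
In this subsection we assume that $DM_{gm}$ has a motivic $t$-structure \eqref{tstructure}. Let $\mathcal N$ be a set of representatives for the isomorphism classes of the indecomposable direct summands of the objects $H_a(Y)$, where $Y\in SmProj$ and $a\geq0$.

\begin{lem}\label{lem.simple}
Let $N,N'\in\mathcal N$.
\begin{enumerate}
\item $\Hom(N[i],N')=0$ for $i>0$. Moreover, $\Hom(N,N')=0$ if $N\neq N'$, and $\mathrm{End}(N)$ is a division ring.
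\item $\Hom(N[i],\Q(j)[2j])=0$ for $j\geq0$ and $i<j$.
\item $\mathcal N$ is a set of compact generators of $DM^{\mathrm{eff}}(0)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1): The first assertion holds because $N$ and $N'$ lie in the heart. Suppose that they are summands of $H_a(Y)$ and $H_{a'}(Y')$. A morphism $N\to N'$ is then given by an element of
\[
\Hom(M(Y),M(Y')[a-a'])\cong CH^{\dim Y'}(Y\times Y',a'-a),
\]
and it is determined by its Betti realization. If $a\neq a'$, the realization is zero by weights. If $a=a'$, we deduce that morphisms between summands of $H_a(Y)$ and $H_a(Y')$ are the same as morphisms between the corresponding homological motives. These form a semisimple category \eqref{semisimple}, and Schur's lemma applies.

(2): By weak Lefschetz and semisimplicity, we may take $N$ to be a summand of $H_a(Y)$ with $\dim Y\leq a$. The group in question is then a summand of the motivic cohomology group $H^{2j+a-i}(Y,\Q(j))$. This vanishes because $2j+a-i>j+\dim Y$ \cite[Thm. 3.6]{MVW}.

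(3): By resolution of singularities, the motives of smooth projective varieties generate $DM^{\mathrm{eff}}(0)$. Each of them is a finite sum of shifts of objects of $\mathcal N$.
\end{proof}

\begin{lem}\label{lem.cells}
Let $j\geq0$, and let $P\in DM_{gm}$ lie in homological degrees less than $j$. Every morphism $P\to\Q(j)[2j]$ factors through an object of $DM^\perp(0)$.
\end{lem}
\begin{proof}
We construct a sequence $P=P_0\to P_1\to\cdots$ in $DM$ such that
\begin{equation}\label{eq.cells}
\Hom(N[i],P_s)=0\qquad\text{for all } N\in\mathcal N \text{ and } i\geq j.
\end{equation}
This holds for $s=0$. Given $P_s$, choose for each $N\in\mathcal N$ and each $i<j$ a basis of $\Hom(N[i],P_s)$ over the division ring $\mathrm{End}(N)$. Let $C_s$ be the sum of one copy of $N[i]$ for each basis element, and let $P_{s+1}$ be a cone of the resulting map $C_s\to P_s$.

By \ref{lem.simple}(1) and compactness, $\Hom(N[i],C_s)=0$ for $i\geq j$, and the map
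\[
\Hom(N[j-1],C_s)\to\Hom(N[j-1],P_s)
\]
is bijective. So the long exact sequence gives \eqref{eq.cells} for $P_{s+1}$.

For $i<j$, the map $\Hom(N[i],P_s)\to\Hom(N[i],P_{s+1})$ is zero by construction. Hence the homotopy colimit $P_\infty$ of the sequence satisfies $\Hom(N[i],P_\infty)=0$ for all $N$ and $i$. By \ref{lem.simple}(3), $P_\infty\in DM^\perp(0)$.

Finally, $\Hom(C_s,\Q(j)[2j])=0$ by \ref{lem.simple}(2). The given morphism therefore extends successively to each $P_s$, and hence to $P_\infty$.
\end{proof}

\begin{prop}\label{prop.t}
Under the assumption of \eqref{ss.t}, $S^mCH^n(X)\subseteq F^mCH^n(X)$ for all $m$, $n$ and $X\in SmProj$.
\end{prop}
\begin{proof}
Let $G^mCH^n(X)$ consist of the maps $M(X)(-n)[-2n]\to\Q$ that factor through the truncation $\tau_{\leq -m}$ of their source. This filtration is admissible. Condition \ref{def.adm}(a) holds because $\Q$ lies in the heart, (b) holds because truncation is functorial, and (c) holds because the Betti realization is faithful on the heart. Thus $S^m\subseteq G^m$.

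For $m=0$ there is nothing to prove, since $F^0=CH$. Let $m\geq1$, put $j=m-1$, and let $\alpha\in G^mCH^n(X)$. The map $\alpha(j)[2j]$ has target $\Q(j)[2j]$, and it factors through an object of $DM_{gm}$ in degrees at most $2j-m=j-1$. By \eqref{lem.cells} it factors through an object of $DM^\perp(0)$. So $\alpha$ factors through an object of $DM^\perp(1-m)$, that is, $\alpha\in F^mCH^n(X)$.
\end{proof}

\end{document}
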